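# The Exact Structural Frontier of Steiner Orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In STEINER ORIENTATION one must direct the undirected edges of a mixed graph so that each of a list of source–sink pairs is joined by a directed path. Hanaka, Lampis, Melissinos, Nemery, Ono and Vasilakis (ISAAC 2025) proved the problem NP-complete for treewidth 2, pathwidth 3, feedback vertex number 2 and vertex integrity 6. They asked what happens at pathwidth 2 and at feedback vertex number 1. We answer both questions and determine the optimal form of their theorem.

1. The problem is NP-complete on subcubic graphs of pathwidth 2, and on series-parallel graphs of vertex integrity 5.
2. It is polynomial-time solvable for feedback vertex number 1, for vertex integrity 4, and on outerplanar graphs.
3. We classify as polynomial or NP-complete every combination of bounds on treewidth, pathwidth, feedback vertex number, vertex integrity, treedepth and maximum degree.

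We also classify, for all $p$ and $q$, the graphs in which deleting $p$ vertices leaves components of size at most $q$, and all minor-closed classes of pathwidth at most 2.

## 1 Introduction

A mixed graph has both undirected edges and directed arcs. We study the problem of directing its edges so as to meet a list of reachability demands.

> **STEINER ORIENTATION**
>
> **Input:** A mixed graph $G=(V,E,A)$ with edges $E$ and arcs $A$, and a set $\mathcal T$ of ordered pairs of distinct vertices, called *demands*.
>
> **Question:** Can $E$ be oriented so that there is a directed path from $s$ to $t$ for every $(s,t)\in\mathcal T$?

The problem arises in inferring the directions of interactions in biological networks [14]. It is polynomial when there are no arcs [10] and NP-complete in general [1]. Parameterized by the number of demands, it is in XP [4] and W[1]-hard [13].

Hanaka et al. [9] began the systematic study of its dependence on the underlying graph. Their main hardness theorem gives NP-completeness on series-parallel graphs in which deleting two vertices leaves stars with at most four vertices. These graphs have pathwidth 3, feedback vertex number 2 and vertex integrity 6. Forests are easy, so this settles treewidth. Pathwidth 2 and feedback vertex number 1 were left as open problems.

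### 1.1 Our Contribution

We write tw, pw, fvs, vi, td and $\Delta$ for the treewidth, pathwidth, feedback vertex number, vertex integrity, treedepth and maximum degree of the underlying simple graph. Our main theorem treats all six at once.

**Theorem 1.** *Fix $\beta\in(\mathbb N\cup\{\infty\})^6$, and consider the graphs with $(\mathrm{tw},\mathrm{pw},\mathrm{fvs},\mathrm{vi},\mathrm{td},\Delta)\le\beta$ coordinatewise. On these graphs STEINER ORIENTATION is NP-complete if*
$$\beta\ge(2,2,\infty,\infty,\infty,3)\qquad\text{or}\qquad\beta\ge(2,3,2,5,4,\infty),$$
*and is polynomial-time solvable otherwise.*

The two questions of [9] thus have opposite answers: pathwidth 2 is hard, and feedback vertex number 1 is easy.

The theorem of [9] is phrased in terms of deletion distance, and we settle that version too. A *$(p,q)$-graph* has a set of at most $p$ vertices, called *hubs*, whose deletion leaves components with at most $q$ vertices. The hard instances of [9] are series-parallel $(2,4)$-graphs.

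**Theorem 2.** *Fix $p$ and $q$. On $(p,q)$-graphs, STEINER ORIENTATION is NP-complete if $(p,q)\ge(2,3)$ or $(p,q)\ge(4,2)$, and polynomial otherwise. On series-parallel $(p,q)$-graphs, and on planar ones, it is NP-complete if $(p,q)\ge(2,3)$, and polynomial otherwise.*

Finally, we show that hardness at pathwidth 2 has a single cause. The *ladder* $L_c$ consists of two disjoint paths $\ell_1\dots\ell_c$ and $r_1\dots r_c$, together with vertices $m_1,\dots,m_c$, where $m_i$ is adjacent to $\ell_i$ and $r_i$.

**Theorem 3.** *Let $\mathcal C$ be a minor-closed class of series-parallel graphs. Restrict the input either to the graphs of $\mathcal C$ of pathwidth at most 2, or to those of maximum degree at most a fixed $d\ge3$. In both cases STEINER ORIENTATION is NP-complete if $\mathcal C$ contains every ladder, and polynomial otherwise.*

**Overview of Techniques.** Our reductions build on the idea of [9] that demands can carry information between gadgets through two hubs, or along two directed paths. For pathwidth 2, we let an interval of the two paths play the role of a clause. For vertex integrity 5, we observe that their gadget for a clause with two literals can check three, provided that the signs differ.

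Suppose next that $G-h$ is a tree. The set of vertices that a vertex reaches in the tree can take exponentially many values. An exchange argument shows that polynomially many suffice for the vertices reachable from $h$, and symmetrically for those that reach $h$. The other vertices form regions that can be found by a monotone propagation, which we run inside a dynamic program.

For Theorem 3, we keep only the undominated partial solutions in a series-parallel decomposition, and use excluded minors to describe each by a constant number of vertices. For components of size two, we guess the reachability between hubs, as in the vertex cover algorithm of [9]. A component with at most three neighbors then has only two useful orientations, which leads to 2-SAT.

### 1.2 Related work

The problem is NP-complete on planar graphs [2] and on grid graphs of constant pathwidth [9]. For maximizing the number of satisfied demands, approximation algorithms are known under bounded treewidth or feedback vertex number [7, 8]. Hörsch [11] studies maximization when all pairs are demands. A recent preprint of Hörsch, Piecyk and Szilágyi [12] compares the all-pairs setting with the general one. We have not seen its full text and use nothing from it.

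Theorem 2 has a counterpart for STEINER FOREST. That problem is polynomial on $(2,2)$-graphs and NP-complete on $(2,3)$-graphs and on $(3,2)$-graphs; see [3, 6]. The two problems therefore differ at $(3,2)$.

## 2 Preliminaries

A *link* is an edge or an arc. A link between $u$ and $v$ *allows* $u\to v$ if it is an edge or the arc $(u,v)$. In an orientation, $u\leadsto v$ means that there is a directed path, possibly trivial, from $u$ to $v$. A *source* or *sink* is the first or second vertex of some demand. A *solution* is an orientation that satisfies all demands. We write $n=|V|$.

A *mixed cycle* is a set of links that can be oriented into a directed cycle, possibly of length two. A graph with no mixed cycle is *mixed acyclic*. Reversing all arcs and all demands gives an equivalent instance, and we often use this symmetry.

**Graph parameters.** *Series-parallel* means treewidth at most 2. The vertex integrity of a graph is the least $p+q$ for which it is a $(p,q)$-graph. The $(p,q)$-graphs form a minor-closed class, and all our parameters except $\Delta$ are monotone under minors. We write $\Theta_c$ for the graph formed by $c$ internally disjoint paths of length three between two vertices.

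### 2.1 Preprocessing

**Proposition 4** ([14]; see also [9]). *Repeatedly contracting mixed cycles yields, in polynomial time, an equivalent mixed acyclic instance.*

We then discard loops, repeated arcs and trivial demands. At most one link remains between any two vertices.

**Proposition 5.** *An instance reduces in polynomial time to one instance on each block of its underlying graph.*

*Proof.* Reject if a demand joins different components. Otherwise, all paths between the ends of a demand visit the same sequence of blocks, and pass between them at the same cut vertices. Replace the demand by one demand in each of these blocks. Distinct blocks share no links, so they can be oriented independently. ∎

Blocks with at most two vertices are trivial. On a minor-closed class we may therefore assume that the instance is *reduced*: mixed acyclic, without parallel links, and 2-connected.

## 3 NP-hardness

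The problem is clearly in NP. We give three reductions from 3-SAT.

**Theorem 6.** *STEINER ORIENTATION is NP-complete on ladders, and hence on subcubic graphs of pathwidth 2.*

*Proof.* The bags $\{\ell_i,m_i,r_i\}$, $\{\ell_i,\ell_{i+1},r_i\}$, $\{\ell_{i+1},r_i,r_{i+1}\}$, listed by increasing $i$, show that ladders have pathwidth at most 2.

Given a formula, we assign a literal to each position $i$ of a ladder. First comes one *group* of consecutive positions for each clause, holding its literals. These are followed by one group for each variable $x$, holding $x$ and $\neg x$. The two paths consist of the arcs $(\ell_i,\ell_{i+1})$ and $(r_i,r_{i+1})$. The other links are as follows.

- A position $i$ in a clause group has the edge $\{\ell_i,m_i\}$ and the arc $(m_i,r_i)$.
- A position $i$ in a variable group has the arc $(\ell_i,m_i)$ and the edge $\{m_i,r_i\}$.

For each group, with first position $a$ and last position $b$, add the demand $(\ell_a,r_b)$. For each clause position $i$ and variable position $j$ holding opposite literals, add the demand $(m_i,m_j)$.

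Call position $i$ *selected* if $\ell_i\to m_i\to r_i$. Each position has one edge, so orientations correspond to arbitrary sets of selected positions. No orientation has a path from an $r$-vertex to an $\ell$-vertex. Hence the demand of a group is satisfied exactly when the group has a selected position.

Consider a demand $(m_i,m_j)$. If $i$ is not selected, then $m_i\to\ell_i\leadsto\ell_j\to m_j$. If $j$ is not selected, then $m_i\to r_i\leadsto r_j\to m_j$. If both are selected, a path would have to lead from $r_i$ to $\ell_j$, which is impossible.

Given a satisfying assignment, we obtain a solution by selecting the positions of all true literals. Conversely, given a solution, choose a selected position in each variable group and make its literal true. Every clause has a selected position. Its literal is not opposite to a chosen literal, so it is true. ∎

Subdividing every arc of the two paths gives the same result for induced subgraphs of a grid with three rows, still of pathwidth 2.

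The next two reductions start from formulas in which every clause has the form
$$(x=i)\ \lor\ (y=i)\ \lor\ (z=1-i),\qquad i\in\{0,1\},\tag{1}$$
and two variables $\kappa_0,\kappa_1$ have the preset values $0,1$. Satisfiability of such formulas is NP-hard. Indeed, a clause with three literals either has the form (1) or is $(x=i)\lor(y=i)\lor(z=i)$. In the latter case, take a new variable $w$ and replace the clause by
$$(x=i)\lor(y=i)\lor(w=1-i)\qquad\text{and}\qquad(w=i)\lor(z=i)\lor(\kappa_i=1-i).$$

Both reductions use two hubs $h_0,h_1$. For each variable $x$ we create vertices $x^0,x^1$, the arcs $(h_0,x^0),(h_1,x^1)$, and the edge $\{x^0,x^1\}$. The direction $x^i\to x^{1-i}$ means $x=i$. For a preset variable we use the corresponding arc in place of the edge. All further links at $h_0$ and $h_1$ will be entering arcs. Thus neither of these hubs reaches the other, and for every $s$ outside the variable gadgets,
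$$s\leadsto x^{1-i}\iff s\leadsto h_{1-i}\ \text{ or }\ (s\leadsto h_i\text{ and }x=i).\tag{2}$$

**Theorem 7.** *STEINER ORIENTATION is NP-complete on series-parallel graphs in which deleting two vertices leaves paths with at most three vertices. These graphs have $\mathrm{pw}\le3$, $\mathrm{fvs}\le2$, $\mathrm{vi}\le5$ and $\mathrm{td}\le4$.*

*Proof.* For each clause (1), add vertices $a,a',b$, the edges $\{a,b\},\{a',b\}$, and the arcs $(a,h_i),(a',h_i),(b,h_{1-i})$. Add the demands $(a,x^{1-i})$, $(a',y^{1-i})$ and $(b,z^i)$. By (2), these are respectively equivalent to
$$(x=i\text{ or }a\to b),\qquad(y=i\text{ or }a'\to b),\qquad(z=1-i\text{ or }b\to a\text{ or }b\to a').$$
The two edges can be oriented to meet all three conditions exactly when (1) holds.

Every gadget is a two-terminal series-parallel network between $h_0$ and $h_1$, so the graph is series-parallel. Deleting the two hubs leaves paths with at most three vertices, which gives the other bounds. ∎

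**Theorem 8.** *STEINER ORIENTATION is NP-complete on $(4,2)$-graphs.*

*Proof.* Add two more hubs $d,g$ and the arcs $(d,g),(g,h_0),(g,h_1)$. For each clause (1), add vertices $a,b,e,f$ with

- edges $\{a,b\},\{b,g\},\{d,e\},\{f,g\}$;
- arcs $(a,h_i),(b,h_{1-i}),(f,h_i),(d,b),(e,f)$;
- demands $(a,x^{1-i}),(f,y^{1-i}),(b,z^i),(d,f),(e,b)$.

Deleting the four hubs leaves components with two vertices.

If the clause is true, orient its edges according to one true literal, as in the table. The first three demands then hold by (2), and the table gives paths for the other two.

| True literal | Orientation | Path for $(d,f)$ | Path for $(e,b)$ |
|---|---|---|---|
| $x=i$ | $b\to a,\ g\to b,\ d\to e,\ f\to g$ | $d,e,f$ | $e,f,g,b$ |
| $z=1-i$ | $a\to b,\ g\to b,\ d\to e,\ f\to g$ | $d,e,f$ | $e,f,g,b$ |
| $y=i$ | $a\to b,\ b\to g,\ e\to d,\ g\to f$ | $d,g,f$ | $e,d,b$ |

Now suppose that a solution makes the clause false. By (2), $a$ and $f$ reach $h_{1-i}$, and $b$ reaches $h_i$. This forces $a\to b$ and $f\to g$, and then $b\to g$. The demand $(d,f)$ now forces $d\to e$.

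No link enters $a$, so a path from $e$ to $b$ must visit $d$. However, every in-neighbor of $d$ is a vertex $e'$ of some clause gadget with $e'\to d$. Such a vertex differs from $e$ and has no entering link. Hence $e$ does not reach $d$, a contradiction. ∎

## 4 Feedback vertex number one

**Theorem 9.** *STEINER ORIENTATION is polynomial-time solvable on graphs of feedback vertex number at most 1.*

We may assume that the input is reduced. Then there is a vertex $h$ such that $F=G-h$ is a tree. We root $F$ and write $F_v$ for the subtree at $v$. We first put solutions into a normal form, and then search for them by dynamic programming.

The algorithm also solves auxiliary instances of this shape that need not be mixed acyclic. For this reason, acyclicity is used only in Lemma 10.

### 4.1 A normal form

A *certificate* consists of an orientation of $F$ and a *type* for each vertex of $F$, which is *in*, *out* or *neutral*. It must satisfy three conditions.

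- **(C1)** Let $u\to v$ be a link of $F$. If $u$ is an in-vertex, so is $v$. If $v$ is an out-vertex, so is $u$.
- **(C2)** Every non-neutral vertex has a *supporter*. The supporters of an in-vertex $v$ are the in-vertices $u$ with $u\to v$, and also $h$ if a link allows $h\to v$. The supporters of an out-vertex $v$ are the out-vertices $u$ with $v\to u$, and also $h$ if a link allows $v\to h$.
- **(C3)** Every demand $(s,t)$ goes through $h$ or through $F$. It goes *through $h$* if $s$ is $h$ or an out-vertex, and $t$ is $h$ or an in-vertex. It goes *through $F$* if $s,t\ne h$ and their path in $F$ is directed from $s$ to $t$.

**Lemma 10.** *A mixed acyclic instance has a solution if and only if it has a certificate.*

*Proof.* Given a solution, give type in to the vertices reachable from $h$, type out to those that reach $h$, and type neutral to the rest. By acyclicity no vertex gets two types. Conditions (C1)–(C3) follow.

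Given a certificate, orient each edge $\{h,v\}$ towards $v$ if $v$ is an in-vertex, and towards $h$ otherwise. A sequence of successive supporters cannot repeat a vertex of the oriented tree, so it ends at $h$. Thus $h$ reaches every in-vertex and every out-vertex reaches $h$. By (C3), all demands are satisfied. ∎

Let $v$ be a vertex with parent $u$. We define an instance $I_v^{\rm in}$ on the subgraph induced by $F_v$ and $h$. Delete the link between $h$ and $v$, if there is one, and add the arc $(h,v)$. Keep the demands with an end in $F_v$, and replace each end outside $F_v$ by $h$.

Call $v$ *in-ready* if its link to $u$ allows $u\to v$ and $I_v^{\rm in}$ has a certificate in which $v$ is an in-vertex. Define $I_v^{\rm out}$ and *out-ready* symmetrically. A proper descendant of $v$ has the same auxiliary instances within $I_v^{\rm in}$ or $I_v^{\rm out}$ as within the whole instance. Its readiness is therefore the same in all three.

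**Lemma 11.** *In a certificate, if $u$ is an in-vertex and $u\to v$ for a child $v$, then $v$ is in-ready.*

*Proof.* Restrict the certificate to $F_v$. The vertex $v$ is an in-vertex by (C1), and the new arc lets $h$ support it. Only the demands with exactly one end in $F_v$ need checking. A demand leaving $F_v$ could not go through $F$, because $u\to v$. So its source is an out-vertex. A demand entering $F_v$ went through $h$, or through $F$ via $u$. In both cases its sink is an in-vertex. ∎

A certificate is *normal* if it satisfies the following condition and its symmetric version for out-vertices:

> If an in-vertex $u$ has an in-ready child $v$ with $v\to u$, then $v$ is the only supporter of $u$.

**Lemma 12.** *If there is a certificate, there is a normal one in which the root has the same type.*

*Proof.* Suppose that an in-vertex $u$ and its child $v$ violate the condition. Then $u$ has a supporter other than $v$. Reverse their link to $u\to v$, and use on $F_v$ a certificate of $I_v^{\rm in}$ in which $v$ is an in-vertex.

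Condition (C1) still holds. So does (C2), since $u$ keeps a supporter and now supports $v$. Demands with no end in $F_v$ are unaffected. Demands with both ends in $F_v$ are handled by the certificate of $I_v^{\rm in}$. Two cases remain for a demand $(s,t)$.

- Only $s$ lies in $F_v$. Then $s$ is now an out-vertex. Before the change, the demand went through $h$, or through $F$ via $u$. So $t$ is $h$ or an in-vertex.
- Only $t$ lies in $F_v$. Then $t$ is now an in-vertex. Before the change, the demand could not go through $F$, because $v\to u$. So $s$ is $h$ or an out-vertex.

In both cases the demand now goes through $h$. Violations at out-vertices are repaired symmetrically.

Process the vertices $u$ in order of depth, repairing all violations at each. A repair at $u$ gives $u$ no new supporter. For every vertex processed earlier, it preserves the type, the incident links and the types of the neighbors. Hence no violation reappears at a processed vertex, and the root keeps its type. ∎

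The *scope* of an in-vertex is the set of vertices that it reaches in the oriented tree $F$. The scope of an out-vertex is the set of vertices that reach it in $F$.

Let $\tau\in\{\mathrm{in},\mathrm{out}\}$, and let $a$ be an ancestor of $u$, possibly $u$ itself. Let $K^\tau(u,a)$ be the smallest set that contains the path from $u$ to $a$ and all $\tau$-ready children of its members. The *$\tau$-candidates* of $u$ are the sets $K^\tau(u,a)$ and the sets $K^\tau(u,a)\setminus F_v$, where $v$ is a child of $u$. There are $O(n^2)$ candidates, and each is a connected set containing $u$.

**Lemma 13.** *In a normal certificate, the scope of a vertex $u$ of type $\tau\in\{\mathrm{in},\mathrm{out}\}$ is a $\tau$-candidate of $u$.*

*Proof.* By symmetry let $\tau=\mathrm{in}$. Let $S$ be the scope and let $a$ be its highest vertex. All vertices of $S$ are in-vertices. Each vertex of $S$ off the path from $u$ to $a$ is entered from its parent, so it is in-ready by Lemma 11. Hence $S\subseteq K^{\rm in}(u,a)$.

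Suppose that $w\in S$ has an in-ready child $v\notin S$. Then $v\to w$, so $v$ is the only supporter of $w$. Every vertex of $S$ other than $u$ has a supporter in $S$, namely its predecessor on the path from $u$. Thus $w=u$, and there is at most one such $v$. It follows that $S$ is $K^{\rm in}(u,a)$ or $K^{\rm in}(u,a)\setminus F_v$. ∎

### 4.2 The algorithm

**Lemma 14.** *Given the sets of in-ready and out-ready vertices, one can decide in polynomial time whether there is a certificate with a prescribed type at the root.*

*Proof.* A *label* of $u$ is either "neutral" or a pair $(\tau,S)$, where $S$ is a $\tau$-candidate of $u$. The label $(\mathrm{in},S)$ prescribes $u\to v$ for each neighbor $v\in S$, and $v\to u$ for each other neighbor in $F$. The label $(\mathrm{out},S)$ prescribes the opposite directions.

The labels of two adjacent vertices are *compatible* if both of the following hold.

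- The directions they prescribe for the common link agree and are allowed by it.
- If one of the vertices has label $(\tau,S)$ and the other lies in $S$, then the other has label $(\tau,S')$, where $S'$ is the part of $S$ on its side of the link.

Suppose that all adjacent labels are compatible. Then every orientation that obeys them satisfies (C1). Moreover, by induction on $|S|$, a vertex with label $(\tau,S)$ has scope $S$.

Let $Z$ be a connected set of vertices of $F$. Call $Z$ *consistent* if no demand joins $Z$ to $h$, and the links inside $Z$ can be oriented to agree with the tree paths of all demands with an end in $Z$. Let $w\notin Z$ be a neighbor of $Z$ in $F$. A label of $w$ *serves* $Z$ if, for every demand $(s,t)$ whose tree path contains $w$:

- if $s\in Z$, the label is $(\mathrm{in},S)$ with $t\in S$;
- if $t\in Z$, the label is $(\mathrm{out},S)$ with $s\in S$.

Condition (C3) says that a demand must go through $F$ whenever its source has type in or neutral, or its sink has type out or neutral. Therefore a labeling records the types and scopes of some certificate exactly when:

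- **(a)** adjacent labels are compatible;
- **(b)** every non-neutral vertex has a supporter;
- **(c)** if $u$ has label $(\mathrm{in},S)$, every demand $(u,t)$ has $t\in S$, and if $u$ has label $(\mathrm{out},S)$, every demand $(s,u)$ has $s\in S$;
- **(d)** every component of the set of neutral vertices is consistent and is served by the labels of all its neighbors.

By Lemmas 12 and 13, it suffices to search for such a labeling.

Let $\alpha$ be a label of $v$ and $\gamma$ a label of its parent, not both neutral. At the root, $\gamma$ and all conditions on it are omitted. Let $Q(v,\alpha,\gamma)$ state that these labels extend to a labeling of $F_v$ in which (a) holds at all links of $F$ meeting $F_v$, (b) and (c) hold at all vertices of $F_v$, and (d) holds for all neutral components in $F_v$. We compute $Q$ from the leaves up.

Suppose that $\alpha$ is not neutral. Check compatibility with $\gamma$, and check (c) at $v$. Check that each child $w$ has a label $\alpha_w$ with $Q(w,\alpha_w,\alpha)$. If neither $h$ nor the parent supports $v$, check also that one of these labels can be chosen to make its vertex a supporter of $v$. Different children impose no constraints on each other, so these tests determine $Q(v,\alpha,\gamma)$.

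Suppose that $\alpha$ is neutral. Check compatibility with $\gamma$ and start from $Z=\{v\}$. Repeat the following step while it applies.

> If a vertex $w\notin Z$ has its parent in $Z$, and no non-neutral label $\alpha_w$ both serves $Z$ and satisfies $Q(w,\alpha_w,\text{neutral})$, then add $w$ to $Z$.

Accept if the final set $Z$ is consistent and $\gamma$ serves it. On acceptance, we obtain the required labeling by making $Z$ neutral and using the labelings found for the subtrees hanging from it.

Conversely, suppose that the required labeling exists, and let $Z^*$ be its neutral component containing $v$. We claim that $Z\subseteq Z^*$ throughout. Indeed, a vertex $w\notin Z^*$ with parent in $Z\subseteq Z^*$ has a non-neutral label that satisfies $Q$ and serves $Z^*$. That label also serves $Z$, so $w$ is not added. At the end, $Z$ inherits from $Z^*$ both consistency and the property of being served by $\gamma$. Hence we accept.

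There are polynomially many entries, and each takes polynomial time. ∎

*Proof of Theorem 9.* Process the non-root vertices $v$ from the leaves up. The readiness of all proper descendants of $v$ is already known, so Lemma 14 applies to $I_v^{\rm in}$ and $I_v^{\rm out}$. This determines the readiness of $v$. Finally, apply Lemma 14 to the whole instance with each of the three root types, and use Lemma 10. ∎

## 5 Excluding a ladder

We derive Theorem 3 from the following algorithm.

**Theorem 15.** *For every $c\ge2$, STEINER ORIENTATION can be solved in time $n^{O(c^2)}$ on series-parallel graphs with neither $L_c$ nor $\Theta_c$ as a minor.*

This covers outerplanar graphs, since both $L_3$ and $\Theta_3$ have a $K_{2,3}$ minor.

Assume that the instance is reduced. It then has a binary series-parallel decomposition, computable in polynomial time [5, 15]. Each node is a connected subgraph $N$ with two *poles* $x_N,y_N$. The root is $G$ and the leaves are single links. Both children of a *parallel* node have its poles. The children of a *series* node have poles $x_N,z$ and $z,y_N$. The vertices of $N$ other than its poles are *inner*, and all their links belong to $N$.

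### 5.1 Signatures

Let $S_N$ be the set of inner vertices $s$ with a demand $(s,t)$ such that $t$ is not inner to $N$. Define the set $T_N$ of sinks symmetrically. Put $P_N=\{x_N,y_N\}$.

A *context* is a set $\tau\subseteq\{(x_N,y_N),(y_N,x_N)\}$ of additional arcs. An orientation of $N$ is *$\tau$-admissible* if:

- together with $\tau$, it satisfies all demands between inner vertices;
- every vertex of $S_N$ reaches a pole, and every vertex of $T_N$ is reached from a pole.

Its *signature* is the set of pairs $(u,v)$ in $(S_N\times P_N)\cup(P_N\times T_N)\cup(P_N\times P_N)$ with $u\leadsto v$ inside $N$. For fixed $N$ and $\tau$, a signature is *maximal* if it is inclusionwise maximal among those of $\tau$-admissible orientations.

**Lemma 16.** *If every node has at most $B$ maximal signatures in each context, the instance can be solved in time polynomial in $n$ and $B$.*

*Proof.* For each node and context, we store one admissible orientation for every maximal signature.

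Take a $\tau$-admissible orientation of $N$ and a child $M$. Let $\tau'$ record the directed paths between the poles of $M$ that use only the other child and $\tau$. The restriction to $M$ is $\tau'$-admissible. Replace it by a stored $\tau'$-admissible orientation whose signature contains the old one.

Demands between inner vertices of $M$ remain satisfied, by the choice of $\tau'$. Now take a path that witnesses any other demand between inner vertices of $N$, or a pair in the signature of $N$. Each of its maximal segments in $M$ joins a pair in the old signature of $M$, so it can be rerouted. The new orientation of $N$ is thus $\tau$-admissible, and its signature has not shrunk. Next do the same for the other child.

Consequently, every maximal signature of $N$ arises by combining two stored orientations of its children. We try all pairs, test admissibility, and keep the maximal results. At the root, we accept if an orientation stored for the empty context satisfies all demands. This is correct because the signature records whether each demand with an end at a pole is satisfied. ∎

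### 5.2 Counting maximal signatures

**Lemma 17.** *If $G$ has neither $L_c$ nor $\Theta_c$ as a minor, every node has $n^{O(c^2)}$ maximal signatures in each context.*

*Proof.* Fix a node $N$ with poles $x,y$, a context, and an admissible orientation with maximal signature. Let $L$ be the set of vertices that reach $x$ inside $N$. We show that $S_N\cap L$ takes only $n^{O(c^2)}$ values. By exchanging the poles and reversing directions, the same bound holds for the other three sets in the signature, which proves the lemma.

If $y\in L$, then $S_N\subseteq L$. Otherwise, let $R$ be the component of $N-L$ containing $y$, and put $\bar R=V(N)\setminus R$. Both *sides* $R$ and $\bar R$ are connected. Every link between them is directed from $L$ to $R$. Every vertex of $S_N\setminus L$ reaches $y$ within $R$, so $S_N\cap L=S_N\cap\bar R$.

*Describing the two sides.* Call a node at or below $N$ *split* if its poles are on different sides. Since the sides are connected, a node that is not split lies entirely on one side. A split parallel node has two split children, and a split series node has exactly one. By induction, every split node $M$ has $x_M\in\bar R$ and $y_M\in R$.

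Call a node *long* if its underlying graph has a path of length at least three between its poles. There are no parallel links, so a node that is not long is a parallel composition of paths of length one or two. The ancestors of a split long node, up to $N$, are split and long.

Let $\mathcal M$ be the set of split long nodes without a split long child. These are series nodes, and they share no links. Each has just one pole on each side, so both sides remain connected when all their inner vertices are deleted. Contracting what remains of each side exhibits a $\Theta_{|\mathcal M|}$ minor. Hence $|\mathcal M|<c$.

Record the split child of each member of $\mathcal M$. There are $n^{O(c)}$ possible records. The record determines all split long nodes. It also determines the highest split nodes that are not long, which we call *bundles*. It therefore determines the side of every vertex except the inner vertices of bundles. Each such *middle* vertex $m$ has exactly two neighbors, the poles $\ell(m)\in\bar R$ and $r(m)\in R$ of its bundle. Bundles share no links, so these poles are not middle vertices.

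The paths in the decomposition from $N$ to the recorded nodes form at most $c$ *chains*. If $\mathcal M$ is empty, we use the single chain $\{N\}$. Every bundle lies on a chain or is a child of a parallel node on a chain. We can thus assign each middle vertex $m$ to a chain containing a node $K(m)$ with poles $\ell(m),r(m)$.

*Describing the middle vertices.* Call a middle vertex $m\in S_N$ *eligible* if it is not a sink and its link to $\ell(m)$ allows $m\to\ell(m)$. If a middle vertex of $S_N$ lies in $L$, then both its links leave it, so by admissibility it is eligible. Call an eligible vertex *exceptional* if it lies in $R$. The record and the set of exceptional vertices determine $S_N\cap L$. It remains to show that fewer than $c$ exceptional vertices are assigned to each chain.

An exceptional vertex $m$ satisfies $\ell(m)\to m\to r(m)$. Moreover, $\ell(m)$ reaches $x$ within $L$, and $r(m)$ reaches $y$ within $R$. A directed path in $R$ starting at $r(m)$ contains no exceptional vertex, since those are entered only from $L$.

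Let $m\ne m'$ be exceptional vertices of one chain, with $K(m)\subseteq K(m')$. The poles of $K(m')$ separate its inner vertices from the rest of $N$. Hence every path in $L$ from $\ell(m)$ to $x$ visits $\ell(m')$, and every path in $R$ from $r(m)$ to $y$ visits $r(m')$. Suppose that $m$ and $m'$ have a common neighbor.

- If $\ell(m)=\ell(m')$, there is a path $\ell(m')\to m\to r(m)\leadsto r(m')$ avoiding $m'$.
- If $r(m)=r(m')$, there is a path $\ell(m)\leadsto\ell(m')\to m'\to r(m)$ avoiding $m$.

Let $m^*$ be the avoided vertex, and reverse the edge $\ell(m^*)\to m^*$. The detour preserves every relation $u\leadsto v$ with $v\ne m^*$. As $m^*$ is neither a sink nor a pole, the orientation stays admissible and its signature loses no pair. It gains the pair $(m^*,x)$, contradicting maximality.

So the exceptional vertices of a chain have pairwise disjoint neighborhoods. Suppose that there are $c$ of them, ordered so that $K(m_1)\subseteq\dots\subseteq K(m_c)$. A directed path in $L$ from $\ell(m_1)$ to $x$ visits $\ell(m_1),\dots,\ell(m_c)$ in order. A directed path in $R$ from $r(m_1)$ to $y$ visits $r(m_1),\dots,r(m_c)$ in order. These paths and $m_1,\dots,m_c$ contain a subdivision of $L_c$, a contradiction. ∎

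Lemmas 16 and 17 prove Theorem 15.

*Proof of Theorem 3.* Hardness follows from Theorem 6. Suppose that $L_c\notin\mathcal C$. By Theorem 15, it suffices to show that the input graphs also exclude some $\Theta_{c'}$ as a minor.

For pathwidth 2 we can take $c'=3$. Suppose that $\Theta_3$ has a path decomposition with bags of size at most three, and let $u,v$ be its vertices of degree three. For each of its three paths, the bags meeting the interior form an interval that meets the intervals of both $u$ and $v$. If $u$ and $v$ share no bag, say with $u$ first, then the last bag containing $u$ meets all three interiors. This is impossible. Otherwise, let $[i,j]$ be the interval of bags containing both $u$ and $v$. Each of the three intervals meets $[i,j]$. None is contained in it, since its middle edge must fit in a bag. So each contains $i$ or $j$. But bags $i$ and $j$ each have room for only one more vertex, a contradiction.

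Now let the maximum degree be at most $d$. A $\Theta_{c'}$ minor gives two disjoint connected sets $U,W$ and $c'$ further disjoint connected sets, each adjacent to both. Attach these sets as marked leaves to a spanning tree of $U$. The resulting tree has maximum degree at most $d$. The subtree spanning the marked leaves therefore has a path with $\Omega(\log_d c')$ branching vertices, from which disjoint paths lead to marked leaves. Keep only the corresponding sets and repeat the argument in $W$. If $c'$ is large enough in terms of $c$ and $d$, at least $c^2$ sets survive. By the Erdős–Szekeres theorem, $c$ of them occur in the same or in opposite orders along the two paths. They give an $L_c$ minor, a contradiction. ∎

## 6 Components of size two

**Theorem 18.** *Fix $p$ and $w$. STEINER ORIENTATION is polynomial-time solvable on mixed acyclic graphs with a set $X$ of at most $p$ hubs such that all components of $G-X$ have at most two vertices, and at most $w$ of the two-vertex components have more than three neighbors.*

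*Proof.* Find $X$ by exhaustive search. Call the components of $G-X$ *gadgets*. A *state* of a gadget is an orientation of all edges incident with it. Each gadget has a bounded number of states.

First consider a demand $(a,b)$ inside a gadget. In a solution, the link between $a$ and $b$ must be directed $a\to b$, since otherwise it would close a cycle. Turn it into this arc, or reject if that is impossible, and remove the demand.

We now guess the orientation of the edges inside $X$ and the states of the following gadgets, which we call *fixed*:

- the two-vertex gadgets with more than three neighbors;
- the gadgets containing the interior of a path of edges between two hubs, of which there are at most $p$ because $E$ is a forest;
- at most one further gadget, also guessed, for each ordered pair of hubs.

There are polynomially many guesses. Write $h\preceq h'$ if hub $h$ reaches hub $h'$ using only hubs and fixed gadgets. Every solution agrees with a *correct* guess, meaning one for which $\preceq$ is exactly its reachability relation on $X$. To see this, fix one witness for each pair of hubs joined by a directed path through a single gadget.

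Let $v$ lie in a gadget with state $\sigma$. Take the hubs that $v$ reaches by paths with no internal hub, and let $\mathrm{Out}_\sigma(v)$ be their upward closure under $\preceq$. Define $\mathrm{In}_\sigma(v)$ symmetrically. For a hub $v$, use the upward and downward closures of $\{v\}$. A remaining demand $(s,t)$ is satisfied if
$$\mathrm{Out}(s)\cap\mathrm{In}(t)\ne\emptyset.\tag{3}$$
Conversely, a solution satisfies (3) under a correct guess.

Call a state *legal* if:

1. every directed path through the gadget from a hub $h$ to a hub $h'$ has $h\preceq h'$;
2. every source in the gadget has a nonempty Out-set, and every sink has a nonempty In-set.

Under a correct guess, a solution uses only legal states. A state *dominates* another if it gives each source in the gadget at least the same Out-set, and each sink at least the same In-set.

**Claim 19.** *Every gadget that is not fixed has a set of at most two states such that each legal state is dominated by one of them.*

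*Proof of the claim.* This is clear if the gadget is incident with at most one edge. The gadget contains the interior of no path of edges between hubs, and $E$ is a forest. So the only other possibilities are the two cases below, each with exactly two edges. If all legal states agree on one edge, we are done. We therefore assume that *each edge takes each direction in some legal state*.

*Case 1: the gadget is $\{a,b\}$, with edges $\{h,a\}$ and $\{a,b\}$.*

Suppose that no arc enters the gadget. Some legal state has $a\to h$, so neither vertex is a sink. Then the two states with $a\to h$ suffice. The case where no arc leaves the gadget is symmetric.

Otherwise, acyclicity and the bound of three neighbors show that all entering arcs come from one hub $g^-$ and all leaving arcs go to one hub $g^+$, with $h,g^-,g^+$ distinct. We show that the state $b\to a\to h$ dominates the state $b\leftarrow a\to h$. The sets $\mathrm{Out}(b)$ and $\mathrm{In}(a)$ can only grow. For the other two sets we argue as follows.

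- If $a$ is a source, then in a legal state with $h\to a$ it reaches $g^+$. So $h\preceq g^+$, and $\mathrm{Out}(a)$ is the upward closure of $h$ in both states.
- If $b$ is a sink, a legal state with $b\to a$ shows that $(g^-,b)$ is an arc. So $\mathrm{In}(b)$ is the downward closure of $g^-$ in both states.

By symmetry, $h\to a\to b$ dominates $h\to a\leftarrow b$. Thus two states suffice.

*Case 2: the gadget has the arc $(a,b)$ and the edges $\{h,a\}$ and $\{b,h'\}$.*

By acyclicity, $h\ne h'$, and neither $(h',a)$ nor $(b,h)$ is an arc. There is at most one further neighbor $g$. The four states are
$$\sigma_{\leftarrow}=(a\to h,\ h'\to b),\qquad\sigma_{\rightarrow}=(h\to a,\ b\to h'),$$
$$\sigma_{\rm out}=(a\to h,\ b\to h'),\qquad\sigma_{\rm in}=(h\to a,\ h'\to b).$$

Suppose first that $h\not\preceq h'$. Then $\sigma_\rightarrow$ is illegal, so by our assumption $\sigma_{\rm in}$ and $\sigma_{\rm out}$ are both legal. If $a$ is a source, it must leave the gadget through $g$ in $\sigma_{\rm in}$, which gives $h\preceq g$. If $b$ is a sink, $\sigma_{\rm out}$ similarly gives $g\preceq h'$. These relations cannot both hold. If $a$ is not a source, $\sigma_{\rm in}$ dominates $\sigma_\leftarrow$. If $b$ is not a sink, $\sigma_{\rm out}$ dominates $\sigma_\leftarrow$. So $\{\sigma_{\rm in},\sigma_{\rm out}\}$ suffices.

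Suppose next that $h\preceq h'$. Then $\sigma_\leftarrow$ gives the largest possible sets $\mathrm{Out}(a)$ and $\mathrm{In}(b)$. It dominates every state unless $b$ is a source or $a$ is a sink. By symmetry, let $b$ be a source. A legal state with $h'\to b$ shows that $(b,g)$ is an arc. By acyclicity, the only arc that can enter the gadget is then $(h,b)$. A legal state with $a\to h$ now shows that $a$ is not a sink.

It follows that $\sigma_\leftarrow$ dominates $\sigma_{\rm in}$, since they give the same set $\mathrm{Out}(b)$. If $\sigma_{\rm out}$ is illegal, take $\{\sigma_\leftarrow,\sigma_\rightarrow\}$. If it is legal, then either $b$ is not a sink or $(h,b)$ is an arc. In both cases $\sigma_{\rm out}$ dominates $\sigma_\rightarrow$, and we take $\{\sigma_\leftarrow,\sigma_{\rm out}\}$. This proves the claim.

For each guess, find such a set of states for each gadget that is not fixed, by inspection. Passing to a dominating state preserves (3), so one Boolean variable per gadget suffices. Each condition (3) involves at most two variables and can be written as clauses of length at most two. We accept if the resulting 2-SAT formula is satisfiable for some guess. ∎

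*Proof of Theorem 2.* Theorems 7 and 8 give the hard cases. For the others, we may assume that the instance is reduced. If $p\le1$, a block has at most $q+1$ vertices, and we use exhaustive search. If $q\le1$, or if $q=2$ and $p\le3$, Theorem 18 applies with $w=0$. In a planar graph, no three hubs are all adjacent to each of three gadgets, since that would give a $K_{3,3}$ minor. So Theorem 18 applies to planar $(p,2)$-graphs with $w=2\binom p3$. ∎

## 7 Combining the parameters

We use one result of Hanaka et al., from their algorithm parameterized by the number of arcs.

**Lemma 20** ([9]). *STEINER ORIENTATION is polynomial-time solvable on mixed acyclic graphs in which every vertex of degree at least three is incident only with arcs.*

*Proof of Theorem 1.* Theorems 6 and 7 give the two hard cases. Suppose that $\beta$ satisfies neither inequality.

If one of $\mathrm{tw}\le1$, $\mathrm{pw}\le1$, $\mathrm{fvs}\le1$, $\mathrm{td}\le3$ or $\Delta\le2$ holds, then every component has feedback vertex number at most 1. (A connected graph of treedepth at most 3 has a vertex whose deletion leaves stars.) Theorem 9 then applies to each component. If $\mathrm{vi}\le4$, the input is a $(p,q)$-graph with $p+q\le4$, and Theorem 2 applies.

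We may therefore assume that $\beta\ge(2,2,2,5,4,3)$. Since the first inequality fails, one of fvs, vi and td is bounded. Since the second fails, either the pathwidth is at most 2 or the degree is bounded.

Suppose that the pathwidth is at most 2. Each of fvs, vi and td is monotone under minors and unbounded on ladders. Some ladder is thus excluded as a minor, and Theorem 3 applies.

Suppose that the degree is bounded. If vi or td is bounded, then paths have bounded length. Components then have bounded size, and we use exhaustive search.

Finally, suppose that $\Delta$ and fvs are both bounded. The cycle rank of the underlying graph is then at most a constant $\rho$, since it is at most $\Delta\cdot\mathrm{fvs}$. This remains true after preprocessing. A reduced instance has minimum degree at least two, so
$$\sum_{v:\ \deg v\ge3}\deg v\ \le\ 3\sum_v(\deg v-2)\ \le\ 6\rho.$$
Try all orientations of the at most $6\rho$ edges at vertices of degree at least three, and apply Lemma 20 to each. ∎

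## 8 Conclusion

Unless P = NP, none of the bounds in Theorems 1 and 2 can be improved, either separately or at the expense of another parameter. We have not classified all minor-closed classes. A natural next step concerns bounded degree: does excluding a ladder as a minor make STEINER ORIENTATION polynomial even when the graph is not series-parallel? It would also be interesting to know whether the exponent $O(c^2)$ in Theorem 15 can be reduced.
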